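\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Ample categories and Boolean restriction semigroups]{A short proof of the correspondence between ample categories and Boolean restriction semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Kudryavtseva's adjunction between preBoolean restriction semigroups with local units and ample topological categories, and of her equivalences for Boolean restriction, range, \'etale range and birestriction semigroups, for all four types of morphisms. We show that each of these semigroups is a basis of compact slices of an ample category, and that a morphism defined on any such basis comes from exactly one cofunctor. The adjunction and all the equivalences are instances of this one bijection. We also determine which cofunctors preserve the cosupport operation. Beyond elementary topology and category theory, we use only classical Stone duality.
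\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation and purpose}
Non-commutative Stone dualities describe \'etale groupoids and categories through semigroups of local sections. For groupoids they were developed by Resende \cite{Re07}, Lawson \cite{L10} and Lawson and Lenz \cite{LL13}. Kudryavtseva and Lawson \cite{KL17} passed to categories whose domain map $d$ and range map $r$ are both local homeomorphisms, and Cockett and Garner \cite{CG21} to categories where this is required of $d$ alone. Kudryavtseva \cite{K24} then treated non-unital Boolean restriction semigroups, matched the existence of a cosupport operation with openness of $r$, and derived the resulting equivalences from an adjunction. Her theorems are the subject of this paper.

The proof in \cite{K24} builds a functor in each direction, writes down a unit and a counit, shows directly that the counit is invertible, and requires naturality and the two triangle identities. The range and birestriction cases call for further work with prime filters and deterministic elements. We know of no other proof of the full result. Among later papers, \cite{K25} applies it to arbitrary restriction semigroups, and Lawson \cite{L26} sketches the case of birestriction monoids using prime filters. Bice, Jones and Kudryavtseva \cite{BJK26} use ultrafilters to represent certain restriction semigroups with binary meets as bases of compact slices.

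Our purpose is to show that most of these steps can be omitted. Let $C^a$ be the semigroup of compact slices of an ample category $C$. We call a subsemigroup of $C^a$ \emph{basic} if it contains all projections and covers the space of arrows. We prove two facts.
\begin{enumerate}
\item[(A)] Every preBoolean restriction semigroup with local units is isomorphic to a basic subsemigroup of some $C^a$.
\item[(B)] If $S$ is a basic subsemigroup of $C^a$, then every morphism $S\to D^a$ is induced by exactly one cofunctor $C\rightsquigarrow D$.
\end{enumerate}
The point is that (B) holds for \emph{every} basic subsemigroup, by a short argument which does not mention germs. For the subsemigroup supplied by (A), it gives the adjunction. For $S=C^a$, it gives three of the equivalences. For the semigroup of compact bislices, it gives the fourth. So we never construct a counit, compare a category with the germs of its slices, or verify functoriality of germs, naturality or a triangle identity. Moreover, (A) lets us treat all the special classes of semigroups and morphisms as statements about sets. For example, the range of a slice is compact, so it lies in a least compact-open set exactly when it is open. This replaces the prime filter argument of \cite[Proposition~8.10]{K24}.

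The ingredients have a history. The category in (A) is the category of germs of \cite{K24}, modelled on Exel's groupoid of germs \cite{Ex08}, and we obtain it from an action, as in \cite{Ex08,K25}. Multiplying slices as continuous sections, which spares us the proof that multiplication is an open map, follows \cite{CG21}. Statement (B) is modelled on the universal property of the groupoid of an inverse semigroup due to Buss, Exel and Meyer \cite[Theorem~4.11]{BEM12}. A related adjunction for restriction categories over a base is in \cite{CG21}. Groupoids with a chosen basis of bisections appear in \cite{Ex08} and in the duality of Bice and Starling \cite{BS19}. Our contribution is the reduction of the theorems of \cite{K24} to (A) and (B), with the short proofs that this allows.

\subsection{Structure and main results}
Sections \ref{s:stone} and \ref{s:semigroups} fix the terminology, which is that of \cite{K24}. Section \ref{s:ample} studies basic subsemigroups and defines cofunctors. In Section \ref{s:germs} we prove (A) and (B) and match the four types of morphisms on the two sides. In Section \ref{s:main} we deduce the following results, which are \cite[Theorems 1 and 2]{K24}. Both hold for each of the four types.

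\begin{thm}\label{thm1}
The functor $C\mapsto C^a$ from ample categories to preBoolean restriction semigroups with local units has a left adjoint. This adjunction restricts to one between strongly ample categories and preBoolean range semigroups, and to one between biample categories and \'etale preBoolean range semigroups.
\end{thm}

\begin{thm}\label{thm2}
There are equivalences of categories between:
\begin{enumerate}
\item ample categories and Boolean restriction semigroups with local units;
\item strongly ample categories and Boolean range semigroups;
\item biample categories and \'etale Boolean range semigroups;
\item biample categories, with those cofunctors whose action is injective, and Boolean birestriction semigroups.
\end{enumerate}
\end{thm}

Morphisms of semigroups here preserve the multiplication and the support $^*$. Part (4) also has a second reading in \cite{K24}, where they preserve the cosupport $^+$ as well. On that reading `injective' must be corrected to `bijective' (Remark~\ref{rem:example}). We prove both versions.

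\section{Stone duality for generalized Boolean algebras}\label{s:stone}

A \emph{locally compact Stone space} is a Hausdorff space $X$ whose compact-open subsets form a basis. These subsets form a \emph{generalized Boolean algebra} $B(X)$, that is, a relatively complemented distributive lattice with a least element $0$. Morphisms of generalized Boolean algebras preserve $0$, $\wedge$ and $\vee$. Such a morphism is \emph{proper} if each element of its codomain lies below an element of its image. A continuous map is \emph{proper} if compact sets have compact preimages.

\begin{theorem}[Stone duality \cite{D64,St37}]\label{th:stone}
Every generalized Boolean algebra is isomorphic to $B(X)$ for a locally compact Stone space $X$. For such spaces $X$ and $Y$, the assignment $f\mapsto f^{-1}$ is a bijection from proper continuous maps $Y\to X$ to proper morphisms $B(X)\to B(Y)$.
\end{theorem}

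A compact set $K\subseteq X$ lies in some member of $B(X)$, and is the intersection of all such members. Indeed, $K$ has a finite cover by compact-open sets, and these can be chosen to miss any given point outside $K$. In particular, a point is determined by the members of $B(X)$ containing it.

\section{Boolean restriction, range and birestriction semigroups}\label{s:semigroups}

\subsection{Restriction, range and birestriction semigroups}

\begin{definition}[Restriction semigroups]
A \emph{restriction semigroup} is a semigroup $S$ with a unary operation $^*$ satisfying
\[
ss^*=s,\qquad s^*t^*=t^*s^*=(s^*t^*)^*,\qquad (st)^*=(s^*t)^*,\qquad s^*t=t(st)^*.
\]
The elements $s^*$ are called \emph{projections}, and $P(S)$ is the set of them. We say that $S$ has \emph{local units} if for each $s\in S$ there is $e\in P(S)$ with $es=s$.
\end{definition}

The letters $e,p,q$ always denote projections. We use the standard first consequences of the axioms (see \cite{CL02}): $P(S)$ is a semilattice under multiplication, and
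\[
e^*=e,\qquad (se)^*=s^*e,\qquad es=s(es)^*.
\]
The \emph{natural partial order} is defined by $s\leq t$ if $s=te$ for some $e$, and in that case $s=ts^*$ and $s^*\leq t^*$. Elements $s,t$ are \emph{compatible}, written $s\smile t$, if $st^*=ts^*$. Any two elements $wp,wq$ below $w$ are compatible, as both products equal $wpq$.

\begin{definition}[Range and birestriction semigroups]
A \emph{range semigroup} is a restriction semigroup with a second unary operation $^+$ satisfying
\begin{gather*}
s^+s=s,\qquad s^+t^+=t^+s^+=(s^+t^+)^+,\qquad (st)^+=(st^+)^+,\\
(s^+)^*=s^+,\qquad (s^*)^+=s^*.
\end{gather*}
An element $s$ is \emph{bideterministic} if $se=(se)^+s$ for all $e$. If every element is bideterministic, we have a \emph{birestriction semigroup}. There, $s$ and $t$ are \emph{bicompatible}, written $s\asymp t$, if $s\smile t$ and $t^+s=s^+t$.
\end{definition}

If $es=s$ in a range semigroup, then $s^+=(es^+)^+=es^+$. So $s^+$ is the least projection $e$ with $es=s$. Thus a range semigroup has local units, and being a range semigroup is a property of the underlying restriction semigroup.

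\subsection{Boolean and preBoolean semigroups}
From now on every restriction semigroup is assumed to have a projection $0$ which is a left zero. Then also $s0=s(0s)^*=0s=0$.

\begin{definition}[Boolean and preBoolean semigroups]
Consider the following conditions on a restriction semigroup $S$.
\begin{enumerate}
\item[(BR1)] Any two compatible elements have a join.
\item[(BR1$'$)] Any two elements with a common upper bound have a join.
\item[(BR2)] $P(S)$ is a generalized Boolean algebra.
\item[(BR3)] If $s\vee t$ exists, then $(s\vee t)v=sv\vee tv$ for all $v\in S$.
\end{enumerate}
We call $S$ \emph{preBoolean} if the last three hold, and \emph{Boolean} if all four hold. The same terms apply to range semigroups. A preBoolean range semigroup is \emph{\'etale} if each element is a finite join of bideterministic elements. A \emph{Boolean birestriction semigroup} is a birestriction semigroup which satisfies (BR2) and in which any two bicompatible elements have a join.
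\end{definition}

\begin{lemma}\label{lem:joins}
Let $S$ be a restriction semigroup satisfying {\rm (BR1$'$)} and {\rm (BR2)}. Then the join of two projections in $P(S)$ is also their join in $S$, and
\[
w(p\vee q)=wp\vee wq,\qquad (s\vee t)^*=s^*\vee t^*
\]
for all $w\in S$ and all $s,t\in S$ which have a join.
\end{lemma}

\begin{proof}
Put $w^{\downarrow}=\{s\colon s\leq w\}$. By (BR1$'$), binary joins in the poset $w^{\downarrow}$ exist and are joins in $S$. If $w$ is a projection, then $w^{\downarrow}\subseteq P(S)$, which gives the first claim. For any $w$, the maps $e\mapsto we$ and $s\mapsto s^*$ are mutually inverse order isomorphisms between $(w^*)^{\downarrow}$ and $w^{\downarrow}$, so they preserve joins. Hence $w(p\vee q)=w(w^*p\vee w^*q)=wp\vee wq$. Taking $w=s\vee t$ gives the last equality.
\end{proof}

\begin{lemma}\label{lem:bbr}
A Boolean birestriction semigroup is a preBoolean range semigroup.
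\end{lemma}

\begin{proof}
The opposite semigroup, with $^+$ in place of $^*$, is a restriction semigroup with the same projections. It has the same order, because $we=(we)^+w$ and $ew=w(ew)^*$. Two elements with an upper bound are therefore bicompatible, so (BR1$'$) holds. If $w=s\vee t$, then Lemma \ref{lem:joins} for the opposite semigroup gives (BR3):
\[
wv=(s^+\vee t^+)wv=s^+wv\vee t^+wv=sv\vee tv. \qedhere
\]
\end{proof}

\subsection{Morphisms}

\begin{definition}[Morphisms]
A \emph{morphism} $h\colon S\to T$ of preBoolean restriction semigroups is a map which preserves the multiplication and $^*$ and restricts to a proper morphism $P(S)\to P(T)$. It is \emph{weakly meet-preserving} if $w\leq h(s),h(t)$ implies that $w\leq h(v)$ for some $v\leq s,t$. It is \emph{proper} if each $t\in T$ satisfies $t\leq t_1\vee\dots\vee t_n$ for some $t_j\in T$ and $s_j\in S$ with $t_j\leq h(s_j)$.
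\end{definition}

\section{Ample categories and their semigroups of slices}\label{s:ample}

\subsection{The restriction semigroup of compact slices}
A \emph{topological category} $C$ is a small category whose objects and arrows form spaces $C_0$ and $C_1$, with continuous domain and range maps $d,r\colon C_1\to C_0$, unit map $x\mapsto 1_x$ and multiplication. The product $ab$ is defined when $d(a)=r(b)$. A \emph{slice} is an open subset of $C_1$ on which $d$ is injective. A \emph{bislice} is a slice on which $r$ is injective too.

\begin{definition}[Ample, strongly ample and biample categories]
We call $C$ \emph{ample} if $C_0$ is a locally compact Stone space and $d$ is a local homeomorphism. An ample category is \emph{strongly ample} if $r$ is open, and \emph{biample} if $r$ is a local homeomorphism.\footnote{In \cite{K24}, $C_0$ is locally compact Hausdorff and the compact slices (for biample categories, the compact bislices) are required to form a basis. This is equivalent, since $d$ is onto and maps each slice homeomorphically onto an open set.}
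\end{definition}

Let $C$ be ample. A slice is the image of a continuous section of $d$ over an open set. Conversely, the image of such a section $\sigma$ is a slice, because it meets each slice $V$ in the open set $V\cap d^{-1}(\sigma^{-1}(V))$. We therefore view a compact slice $s$ also as a continuous section $x\mapsto s(x)$ over $s^*=d(s)\in B(C_0)$, and put $s\cdot x=r(s(x))$. We identify $e\in B(C_0)$ with the slice $\{1_x\colon x\in e\}$.

Let $C^a$ and $\widetilde C^a$ be the sets of compact slices and of compact bislices. For $s,t\in C^a$, the set $st=\{ab\colon a\in s,\ b\in t,\ d(a)=r(b)\}$ is the image of the section
\begin{equation}\label{eq:chain}
(st)(x)=s(t\cdot x)\,t(x),\qquad\text{defined on } \{x\in t^*\colon t\cdot x\in s^*\}.
\end{equation}
In particular,
\begin{equation}\label{eq:restrict}
se=\{a\in s\colon d(a)\in e\},\qquad es=\{a\in s\colon r(a)\in e\}.
\end{equation}

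\begin{proposition}\label{prop:slices}
$C^a$ is a Boolean restriction semigroup with local units, and $P(C^a)=B(C_0)$. Its order is inclusion, and $s\smile t$ if and only if $s\cup t$ is a slice.
\end{proposition}

\begin{proof}
The section \eqref{eq:chain} is continuous, and its domain is clopen in $t^*$ because $s^*$ is clopen in $C_0$. So $st\in C^a$. Multiplication of sets of arrows is associative, distributes over unions and has $\varnothing$ as zero. By \eqref{eq:restrict}, we have $ss^*=s$ and $pq=p\cap q$, and $s^*t$ is the restriction of $t$ to the domain of $st$. This gives the four axioms. Also by \eqref{eq:restrict}, the order is inclusion, and $s\smile t$ says that the two sections agree on $s^*\cap t^*$. This means that $s\cup t$ is a slice, which is then the join. Finally, the compact set $r(s)$ lies in some $e$, and then $es=s$.
\end{proof}

\subsection{Basic subsemigroups}

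\begin{definition}[Basic subsemigroups]
A subsemigroup $S$ of $C^a$ is \emph{basic} if it contains $B(C_0)$ and every arrow of $C$ belongs to some $s\in S$.
\end{definition}

The semigroup $C^a$ itself is basic. If $C$ is biample, then so is $\widetilde C^a$. Indeed, the compact bislices then cover $C_1$, and they are closed under products: for $a$ and $b$ in given bislices, $r(ab)=r(a)$ determines $a$, and $r(b)=d(a)$ determines $b$.

\begin{lemma}\label{lem:basic}
Let $S$ be a basic subsemigroup of $C^a$.
\begin{enumerate}
\item $S$ is downward closed in $C^a$ and is a basis of the topology of $C_1$.
\item $S$ is a preBoolean restriction semigroup with local units, and all finite joins which exist in $S$ are unions.
\item $S$ is Boolean if and only if $S=C^a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $s\in S$ and $t\leq s$ in $C^a$, then $t=st^*\in S$. The compact-open subsets of $s$ form a basis of $s$, and $S$ covers $C_1$.

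(2) By (1), if finitely many elements of $S$ have an upper bound in $S$, then their union lies in $S$. The other properties are inherited from $C^a$.

(3) If $S$ is Boolean, then by (2) it contains the union of two of its elements whenever this is a slice. By (1), each compact slice is a finite union of elements of $S$, so it lies in $S$. The converse is Proposition \ref{prop:slices}.
\end{proof}

\subsection{The cases where $r$ is open or a local homeomorphism}

\begin{proposition}\label{prop:objects}
Let $S$ be a basic subsemigroup of $C^a$.
\begin{enumerate}
\item $S$ is a range semigroup if and only if $C$ is strongly ample. In this case $s^+=r(s)$, and $s\in S$ is bideterministic if and only if it is a bislice.
\item $S$ is an \'etale range semigroup if and only if $C$ is biample.
\item $S$ is a Boolean birestriction semigroup if and only if $C$ is biample and $S=\widetilde C^a$.
\end{enumerate}
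\end{proposition}

\begin{proof}
(1) By \eqref{eq:restrict}, $es=s$ means $r(s)\subseteq e$. Since $r(s)$ is compact, it is the intersection of all such $e$. In a range semigroup $s^+$ is the least of them, so $r(s)=s^+$ is open. As $S$ is a basis, $r$ is open. Conversely, if $r$ is open, put $s^+=r(s)\in B(C_0)$. Then $s^+s=s$ and $e^+=e$, and both $(st)^+$ and $(st^+)^+$ equal $\{r(a)\colon a\in s,\ d(a)\in r(t)\}$. So $S$ is a range semigroup.

Next, $(se)^+s=\{a\in s\colon r(a)\in r(se)\}$. This equals $se$ if $s$ is a bislice. If instead $r(a)=r(b)$ for distinct $a,b\in s$, choose $e$ containing $d(a)$ but not $d(b)$. Then $b$ lies in $(se)^+s$ but not in $se$.

(2) We may assume that $r$ is open, so that $C$ is biample exactly when $r$ is locally injective. This holds exactly when the bislices in $S$ form a basis. By compactness and Lemma \ref{lem:basic}, the latter means that each $s\in S$ is a finite join of bislices in $S$.

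(3) By (1) and (2), $S$ is a birestriction semigroup if and only if $C$ is biample and $S\subseteq\widetilde C^a$. In that case $t^+s=s^+t$ says that $s$ and $t$ contain the same arrows with range in $r(s)\cap r(t)$. So $s\asymp t$ if and only if $s\cup t$ is a bislice. Since each compact bislice is a finite union of elements of $S$, bicompatible joins exist in $S$ if and only if $S=\widetilde C^a$.
\end{proof}

\subsection{Morphisms: cofunctors}

\begin{definition}[Cofunctors]
A \emph{cofunctor} $F=(f,\rho)\colon C\rightsquigarrow D$ between ample categories consists of a proper continuous map $f\colon D_0\to C_0$ and a continuous map
\[
\rho\colon\{(a,y)\in C_1\times D_0\colon d(a)=f(y)\}\to D_1
\]
such that, writing $a\cdot y=r(\rho(a,y))$, we have:
\begin{enumerate}
\item[(C1)] $d(\rho(a,y))=y$ and $f(a\cdot y)=r(a)$;
\item[(C2)] $\rho(1_{f(y)},y)=1_y$;
\item[(C3)] $\rho(ab,y)=\rho(a,b\cdot y)\,\rho(b,y)$.
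\end{enumerate}
We say that $F$ is \emph{injective} (\emph{surjective}, \emph{bijective}) \emph{on arrows} if all the maps $d^{-1}(f(y))\to d^{-1}(y)$, $a\mapsto\rho(a,y)$, have this property. Its \emph{action is injective} (\emph{surjective}, \emph{bijective}) if all the maps $f^{-1}(d(a))\to f^{-1}(r(a))$, $y\mapsto a\cdot y$, have this property.
\end{definition}

The composite of $F$ with $G=(g,\tau)\colon D\rightsquigarrow E$ is given by $fg$ and $(a,z)\mapsto\tau(\rho(a,g(z)),z)$. The identity cofunctor has $f=\mathrm{id}$ and $\rho(a,y)=a$. For $s\in C^a$, we define $F_*(s)\in D^a$ to be the continuous section
\begin{equation}\label{eq:push}
F_*(s)(y)=\rho\bigl(s(f(y)),y\bigr),\qquad y\in f^{-1}(s^*).
\end{equation}

\begin{remark}
In \cite{K24} the action is listed as part of the data. It is determined by $\rho$, and its axioms follow from (C1)--(C3) on applying $r$. The further requirement there, that $F_*(s)$ be compact-open, holds automatically by \eqref{eq:push}. So the two definitions agree.
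\end{remark}

\begin{lemma}\label{lem:push}
$F_*\colon C^a\to D^a$ is a morphism, and $C\mapsto C^a$, $F\mapsto F_*$ is a functor.
\end{lemma}

\begin{proof}
By (C2), $F_*(e)=f^{-1}(e)$. So $F_*$ preserves $^*$ and is a proper morphism on projections. By (C1), $f(F_*(t)\cdot y)=t\cdot f(y)$. Hence, by \eqref{eq:chain}, the sections $F_*(s)F_*(t)$ and $F_*(st)$ have the same domain, and by (C3) they have the same values. Substituting in \eqref{eq:push} gives $(GF)_*=G_*F_*$ and $\mathrm{id}_*=\mathrm{id}$.
\end{proof}

\section{From a preBoolean restriction semigroup to an ample category}\label{s:germs}

\subsection{The category of germs}

\begin{theorem}[Representation theorem]\label{th:rep}
Let $S$ be a preBoolean restriction semigroup with local units. There are an ample category $\mathsf C(S)$ and an isomorphism $\Theta$ from $S$ onto a basic subsemigroup of $\mathsf C(S)^a$.
\end{theorem}

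\begin{proof}
By Theorem \ref{th:stone}, we may identify $P(S)$ with $B(X)$. The space of objects will be $X$.

\emph{The action.} For $s\in S$, consider the map $B(X)\to B(s^*)$, $e\mapsto(es)^*$. It preserves $0$. It preserves joins by (BR3) and Lemma \ref{lem:joins}, and meets because $(pqs)^*=(ps(qs)^*)^*=(ps)^*(qs)^*$. It takes the value $s^*$ at a local unit for $s$, so it is proper. Theorem~\ref{th:stone} gives a continuous map $s^*\to X$, $x\mapsto s\cdot x$, such that
\[
(es)^*=\{x\in s^*\colon s\cdot x\in e\}\qquad\text{for all } e.
\]
The identities $(ep)^*=ep$, $(st)^*=(s^*t)^*$ and $(est)^*=((es)^*t)^*$ now say, respectively, that
\begin{equation}\label{eq:action}
p\cdot x=x,\qquad (st)^*=\{x\in t^*\colon t\cdot x\in s^*\},\qquad (st)\cdot x=s\cdot(t\cdot x).
\end{equation}

\emph{The arrows.} On the pairs $(s,x)$ with $x\in s^*$, put $(s,x)\sim(t,x)$ if $se=te$ for some $e\ni x$. This is an equivalence relation, and its classes $[s,x]$ will be the arrows. Define
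\[
d[s,x]=x,\qquad r[s,x]=s\cdot x,\qquad 1_x=[e,x]\ \ (e\ni x),\qquad [s,t\cdot x]\,[t,x]=[st,x].
\]
For $x\in s^*\cap e$ we have $(se)\cdot x=s\cdot x$ and $[se,x]=[s,x]$, so $r$ and $1_x$ are well defined. For the product, suppose that $se=s'e$ and $tp=t'p$, where $t\cdot x\in e$ and $x\in p$. Then $q=(et)^*p$ contains $x$ and $t'q=tq=etp$, whence $stq=s't'q$. The products have the right domains and ranges by \eqref{eq:action}. Associativity comes from $S$, and the unit laws hold because $se$ and $es$ lie below $s$. So we have a category $\mathsf C(S)$.

\emph{The topology.} Give the arrows the finest topology which makes all the maps $s^*\ni x\mapsto[s,x]$ continuous. The sets $\{x\colon[s,x]=[t,x]\}$ are open by the definition of $\sim$, so each of these maps is an open embedding. Let $\Theta(s)$ be its image. Its inverse is the restriction of $d$ to $\Theta(s)$, so $d$ is a local homeomorphism. The other structure maps are continuous because they are given locally by
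\[
1_x=[e,x]\ \text{ for } x\in e,\qquad r(a)=s\cdot d(a),\qquad ab=[st,d(b)]\ \text{ for } a\in\Theta(s),\ b\in\Theta(t).
\]
Thus $\mathsf C(S)$ is ample. We have $\Theta(e)=e$ and $\Theta(s)^*=s^*$, and $\Theta(s)\Theta(t)=\Theta(st)$ by \eqref{eq:action}. So $\Theta$ is a morphism whose image is a basic subsemigroup.

\emph{Injectivity.} Suppose that $\Theta(s)=\Theta(t)$. Then $s^*=t^*$, and the projections $e$ with $se=te$ cover this compact set. They include $0$ and are closed under joins by Lemma \ref{lem:joins}. So one of them contains $s^*$, and $s=se=te=t$.
\end{proof}

\subsection{Morphisms}
In this subsection $C$ and $D$ are arbitrary ample categories.

\begin{theorem}[Extension theorem]\label{th:ext}
Let $S$ be a basic subsemigroup of $C^a$. For every morphism $h\colon S\to D^a$ there is a unique cofunctor $F\colon C\rightsquigarrow D$ with $F_*|_S=h$.
\end{theorem}

\begin{proof}
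By \eqref{eq:push}, a cofunctor $F=(f,\rho)$ satisfies $F_*|_S=h$ if and only if
\begin{equation}\label{eq:ext}
f^{-1}(e)=h(e),\qquad \rho(a,y)=h(s)(y)\ \text{ whenever } a\in s\in S \text{ and } d(a)=f(y).
\end{equation}
By Theorem \ref{th:stone}, exactly one proper continuous map $f$ satisfies the first equation. We use the second to define $\rho$, noting that $y\in f^{-1}(s^*)=h(s)^*$. If $a\in s\cap t$, choose $v\in S$ with $a\in v\subseteq s\cap t$. As $h$ preserves the order, $h(s)(y)=h(v)(y)=h(t)(y)$, so $\rho$ is well defined. It is continuous, since on the open set where $a\in s$ it is a continuous function of $y$.

The first half of (C1) holds because $h(s)$ is a section. The second half holds because, for $a\in s$ and every $e\in B(C_0)$,
\[
a\cdot y\in h(e)\iff y\in(h(e)h(s))^*=h((es)^*)\iff d(a)\in(es)^*\iff r(a)\in e.
\]
Taking $s$ to be a projection in \eqref{eq:ext} gives (C2). Finally, if $a\in s$ and $b\in t$, then $ab\in st$, and \eqref{eq:chain} gives (C3):
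\[
\rho(ab,y)=(h(s)h(t))(y)=h(s)(b\cdot y)\,h(t)(y)=\rho(a,b\cdot y)\,\rho(b,y).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:types}
Let $S\subseteq C^a$ and $T\subseteq D^a$ be basic subsemigroups, $h\colon S\to T$ a morphism, and $F=(f,\rho)$ the cofunctor with $F_*|_S=h$.
\begin{enumerate}
\item $h$ is weakly meet-preserving if and only if $F$ is injective on arrows.
\item $h$ is proper if and only if $F$ is surjective on arrows.
\item If $C$ is biample, then $h$ takes bislices to bislices if and only if the action of $F$ is injective.
\item If $C$ and $D$ are strongly ample, then $h$ preserves $^+$ if and only if the action of $F$ is surjective.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \eqref{eq:ext}, $F$ is injective on arrows exactly when $h(s)(y)=h(t)(y)$ always implies $s(f(y))=t(f(y))$. Since $S$ is a basis, the latter equality means that $f(y)\in v^*$, that is, $y\in h(v)^*$, for some $v\leq s,t$. So $F$ is injective on arrows if and only if
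\[
h(s)\cap h(t)=\bigcup_{v\leq s,t}h(v)\qquad\text{for all } s,t\in S.
\]
This union is directed by Lemma \ref{lem:basic}, and $T$ is a basis of compact sets. So the equality says that each $w\in T$ below $h(s)$ and $h(t)$ lies in a single $h(v)$.

(2) $F$ is surjective on arrows exactly when the sets $h(s)$ cover $D_1$. If they do, then the elements of $T$ which lie in some $h(s)$ form a basis. Each $t\in T$ is a finite union of them, so $h$ is proper. Conversely, if $h$ is proper, then the sets $h(s)$ cover each $t\in T$, because joins are unions. Hence they cover $D_1$.

(3) Let $s\in S$ be a bislice. The arrows of $h(s)$ correspond bijectively to the pairs $(a,y)$ with $a\in s$ and $f(y)=d(a)$. The range $a\cdot y$ determines $r(a)=f(a\cdot y)$, and hence $a$. So $h(s)$ is a bislice if and only if each $a\in s$ acts injectively. It remains to note that the bislices in $S$ cover $C_1$.

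(4) We have $h(s)^+=\{a\cdot y\colon a\in s,\ f(y)=d(a)\}$ and $h(s^+)=f^{-1}(r(s))$. These sets are equal if the action is surjective. Conversely, suppose that $h$ preserves $^+$, and let $a\in s\in S$ and $f(z)=r(a)$. The set $K=\{y\in h(s)^*\colon h(s)\cdot y=z\}$ is compact. For each $e\ni d(a)$ we have $z\in h((se)^+)=(h(s)h(e))^+$, so $e$ meets $f(K)$. As $f(K)$ is closed, $d(a)=f(y)$ for some $y\in K$, and then $a\cdot y=z$.
\end{proof}

\section{The main results}\label{s:main}

\subsection{The adjunction and the equivalences}
The four types of morphisms of \cite{K24} are as follows.
\begin{center}
\begin{tabular}{|c|l|l|}
\hline
type & morphisms of semigroups & cofunctors\\
\hline
1 & all & all\\
2 & weakly meet-preserving & injective on arrows\\
3 & proper & surjective on arrows\\
4 & proper and weakly meet-preserving & bijective on arrows\\
\hline
\end{tabular}
\end{center}
Fix $i\in\{1,2,3,4\}$. Let $\mathsf{PBR}_i$ be the category of preBoolean restriction semigroups with local units, and $\mathsf{AC}_i$ the category of ample categories, both with morphisms of type $i$. Theorem \ref{th:ext} and Proposition \ref{prop:types}(1),(2) show that for every basic subsemigroup $S$ of $C^a$ there is a bijection
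\begin{equation}\label{eq:bijection}
\mathsf{AC}_i(C,D)\longrightarrow\mathsf{PBR}_i(S,D^a),\qquad F\mapsto F_*|_S.
\end{equation}
In particular, $C\mapsto C^a$, $F\mapsto F_*$ is a functor $\mathsf S_i\colon\mathsf{AC}_i\to\mathsf{PBR}_i$. Using Theorem \ref{th:rep}, we regard each object $S$ of $\mathsf{PBR}_i$ as a basic subsemigroup of $\mathsf C(S)^a$.

\begin{theorem}[Adjunction theorem]\label{th:adj}\mbox{}
\begin{enumerate}
\item The functor $\mathsf S_i$ is full and faithful. It has a left adjoint $\mathsf C_i$, with $\mathsf C_i(S)=\mathsf C(S)$, whose unit is the embedding $\Theta\colon S\to\mathsf C(S)^a$ and whose counit is invertible. The unit is invertible at $S$ if and only if $S$ is Boolean.
\item The adjunction restricts to one between preBoolean range semigroups and strongly ample categories, and to one between \'etale preBoolean range semigroups and biample categories.
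\end{enumerate}
\end{theorem}

\begin{proof}
(1) For $S=C^a$, the bijection \eqref{eq:bijection} says that $\mathsf S_i$ is full and faithful. Now let $S$ be any object of $\mathsf{PBR}_i$ and take $C=\mathsf C(S)$. The embedding $\Theta$ corresponds to the identity cofunctor, so it has type $i$. Then \eqref{eq:bijection} says that every morphism $S\to\mathsf S_i(D)$ factors as $\mathsf S_i(F)\circ\Theta$ for a unique $F$. That is, $\Theta$ is a universal arrow from $S$ to $\mathsf S_i$.

A functor which admits a universal arrow from every object has a left adjoint with these arrows as the unit \cite[IV.1, Theorem 2(ii)]{M71}. The counit is invertible if the right adjoint is full and faithful \cite[IV.3, Theorem 1]{M71}. The last claim is Lemma \ref{lem:basic}(3).

(2) Apply Proposition \ref{prop:objects}(1),(2) to the basic subsemigroups $S\subseteq\mathsf C(S)^a$ and $C^a\subseteq C^a$. It shows that both functors respect the full subcategories in question.
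\end{proof}

\begin{remark}
This is the adjunction of \cite[Theorem 9.1]{K24}. Indeed, \eqref{eq:ext} shows that $\mathsf C_i(h)$ is given by $\rho([s,f(y)],y)=[h(s),y]$ and the counit by $\rho([s,x],x)=s(x)$, which are the formulas used there.
\end{remark}

\begin{theorem}[Equivalence theorem 1]\label{th:eq1}
With morphisms of type $i$ on both sides, $\mathsf S_i$ gives equivalences between:
\begin{enumerate}
\item ample categories and Boolean restriction semigroups with local units;
\item strongly ample categories and Boolean range semigroups;
\item biample categories and \'etale Boolean range semigroups.
\end{enumerate}
\end{theorem}

\begin{proof}
Each $C^a$ is Boolean, so these are the three adjunctions of Theorem \ref{th:adj} restricted to the objects at which the unit and the counit are invertible.
\end{proof}

\begin{remark}
By Proposition \ref{prop:types}(4), the bijection \eqref{eq:bijection} matches morphisms preserving $^+$ with cofunctors whose action is surjective. So Theorem \ref{th:adj}(2) and Theorem~\ref{th:eq1}(2),(3) also hold for these smaller classes of morphisms.
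\end{remark}

\subsection{The birestriction case}

\begin{theorem}[Equivalence theorem 2]\label{th:eq2}
The assignment $C\mapsto\widetilde C^a$, $F\mapsto F_*|_{\widetilde C^a}$ is an equivalence from biample categories, with cofunctors of type $i$ whose action is injective, to Boolean birestriction semigroups, with morphisms of type $i$. Under this equivalence, cofunctors whose action is bijective correspond to morphisms which preserve~$^+$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:bbr} and Proposition \ref{prop:objects}(3), the Boolean birestriction semigroups are, up to isomorphism, exactly the semigroups $\widetilde C^a$ with $C$ biample. Apply Theorem \ref{th:ext} to $S=\widetilde C^a$. By Proposition \ref{prop:types}(3), it matches the morphisms $\widetilde C^a\to\widetilde D^a$ bijectively with the cofunctors $C\rightsquigarrow D$ whose action is injective. The other three parts of that proposition, with $T=\widetilde D^a$, match the types and give the last claim.
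\end{proof}

This completes the proofs of Theorems \ref{thm1} and \ref{thm2}. We also recover \cite[Theorem 9.8]{K24}.

\begin{corollary}[Equivalence theorem 3]
\'Etale Boolean range semigroups, with morphisms of type $i$ which preserve bideterministic elements, form a category equivalent to that of Boolean birestriction semigroups with morphisms of type $i$.
\end{corollary}

\begin{proof}
By Theorem \ref{th:eq1}(3) and Propositions \ref{prop:objects}(1) and \ref{prop:types}(3), the first category is equivalent to the category of biample categories in Theorem \ref{th:eq2}.
\end{proof}

\begin{remark}\label{rem:example}
In \cite[Subsection 5.3]{K24}, morphisms of birestriction semigroups are asked to preserve $^+$, whereas \cite[Theorem 9.6]{K24} asks only for injective actions. These two conventions do not match. Let $C$ be the discrete topological category with two objects and a single non-identity arrow $a$, where $d(a)\neq r(a)$. Let $D$ consist of one object $y$ and its identity. Then $f(y)=r(a)$ and $\rho(1_{r(a)},y)=1_y$ define a cofunctor of type $4$ whose action is injective. However,
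\[
F_*(\{a\})^+=\varnothing\neq\{1_y\}=F_*(\{a\}^+).
\]
The condition of bijectivity in Theorem \ref{th:eq2} agrees with the covering conditions in \cite{L26}, which are imposed on both $d$ and $r$.
\end{remark}

\end{document}
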